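# Exponential attractors for degenerate chemotaxis: an $L^1$ theory and a sharp criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Efendiev and Zhigun constructed an exponential attractor for a chemotaxis system with diffusivity $M^\alpha$ and sensitivity $M^\gamma$, when $N\le3$ and $1+\alpha/2<\gamma<\alpha$. We construct one in every dimension for $\max\{\alpha/2,(\alpha+1)/3\}<\gamma<\alpha+2/N$, with much more general reaction terms. This includes the standard degenerate Keller–Segel flux with quadratic diffusion. For $\gamma>1$ and a constant linear death rate $\mu$, we show that an exponential attractor exists if and only if $\mu>0$, and that the supremum of the possible $L^1$ attraction rates is then exactly $\mu$.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^N$ be a smooth bounded domain and let $\alpha,\gamma>0$. We study nonnegative solutions of

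$$
\begin{cases}
M_t=\nabla\cdot(M^\alpha\nabla M-M^\gamma\nabla\rho)-f(M,\rho),\\
\rho_t=\Delta\rho-g(M,\rho),\\
M=0,\quad\rho=1\quad\text{on }\partial\Omega.
\end{cases}\tag{1}
$$

Throughout we assume:

**(A)** The functions $f,g:[0,\infty)^2\to\mathbb R$ are locally Lipschitz, $f(0,\rho)=0$, and $g(M,0)\le0$. For some $F_2>0$ and $F_3,G_1,G_2\ge0$,
$$f(M,\rho)\ge F_2M-F_3,\qquad |g(M,\rho)-G_1\rho|\le G_2(1+M).$$

The phase space is
$$\mathcal X=\{(M,\rho)\in L^\infty(\Omega)\times W^{1,\infty}(\Omega):\ M,\rho\ge0,\ \rho|_{\partial\Omega}=1\}.$$
Put $\Phi(s)=s^{\alpha+1}/(\alpha+1)$. A *weak solution* is a pair that, on every interval $[0,T]$, is bounded in $\mathcal X$, has $\Phi(M),\rho-1\in L^2(0,T;H^1_0)$, and satisfies (1) in $L^2(0,T;H^{-1})$.

An *exponential attractor* of a semigroup $S(t)$ on $\mathcal X$ is a compact, positively invariant set $\mathcal M$ of finite fractal dimension such that $\operatorname{dist}_{\mathcal X}(S(t)B,\mathcal M)\le C_Be^{-ct}$ for every bounded $B$, with $c>0$ independent of $B$.

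### Previous results

To my knowledge, the best result on exponential attractors for (1) is that of Efendiev and Zhigun [5, Theorem 1], which builds on [6]. Besides (A), it assumes:

- $N\le3$ and $1+\alpha/2<\gamma<\alpha$;
- $f=\mu M+\tilde f(M^\beta,\rho)$, with $\tilde f$ locally Lipschitz, $\mu>0$ and $\beta>1+\alpha/2$;
- $|f|^2\le C(1+M^\xi)$ for some $\xi<\alpha-\gamma+2$;
- $g=G_1\rho+g_2(\rho)M$.

These conditions force $\alpha,\beta,\gamma>2$. They exclude linear sensitivity, quadratic diffusion and quadratic reaction terms.

Without taxis, Efendiev and Zelik [4] obtained exponential attractors for the porous medium equation when $f'(0)>0$, and infinite-dimensional attractors when $f'(0)<0$. Şen and Sonner [13] extended the first result to biofilm systems, also without taxis.

The threshold $1+\alpha/2$ comes from estimating differences of solutions in $H^{-1}$. An analogous condition appears in the recent uniqueness theorem [14]. For $\gamma=1$ on $\mathbb R^N$, uniqueness in Hölder classes is proved in [7, 10].

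### New results

We use the following damping condition at zero density.

**(D)** For every $R>0$,
$$\mu_R:=\lim_{\delta\downarrow0}\ \inf\left\{\frac{f(s,\rho)-f(s',\rho)}{s-s'}:\ 0\le s'<s\le\delta,\ 0\le\rho\le R\right\}>0.$$

For $f\in C^1$ this just means $\partial_Mf(0,\rho)>0$ for all $\rho\ge0$.

**Theorem 1.** *Let $N\ge1$ and $\alpha>0$. Assume (A) and*
$$\max\left\{\frac\alpha2,\frac{\alpha+1}3\right\}<\gamma<\alpha+\frac2N.\tag{2}$$

*(a) Every initial value in $\mathcal X$ gives a unique weak solution. The resulting semigroup has a global attractor in the norm topology of $\mathcal X$.*

*(b) If (D) holds, the semigroup has an exponential attractor, bounded in $C^\theta(\overline\Omega)\times C^{2+\theta}(\overline\Omega)$ for some $\theta>0$. In particular, the global attractor has finite fractal dimension.*

**Theorem 2.** *Assume (A), (2) and $\gamma>1$. Let $f=\mu M+\tilde f(M^\beta,\rho)$, where $\mu\in\mathbb R$, $\beta>1$ and $\tilde f$ is locally Lipschitz.*

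*(a) An exponential attractor exists if and only if $\mu>0$.*

*(b) Let $\mu>0$. For each $c\in(0,\mu)$, some exponential attractor attracts the $M$-component in $L^1(\Omega)$ at rate $e^{-ct}$. For $c>\mu$, none does.*

*(c) If $\mu<0$, the global attractor has infinite fractal dimension.*

The hypotheses of [5] imply those of Theorem 1. The upper bound in (2) is the critical exponent familiar from the boundedness theory of quasilinear Keller–Segel systems [15]. One new example, valid in every dimension, is
$$\alpha=\gamma=1,\qquad g=\rho-M,\qquad f=M(M-A)(M-1),\quad 0<A<1.$$

As in [4], we use $L^1$ contraction where the density is small and compactness elsewhere. The obstruction to doing so for (1) is the term $\nabla\cdot(M_2^\gamma\nabla(\rho_1-\rho_2))$. It contains $\nabla M_2^\gamma$, which may be unbounded, and $\Delta(\rho_1-\rho_2)$, for which maximal $L^1$ regularity fails. We handle the first by a Morrey estimate (Lemma 4). We handle the second by a weighted gain of integrability and a commutator estimate (Lemmas 7 and 8).

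## 2. Standard tools

We assume (A) and (2) from now on. Write $Q_t=\Omega\times(0,t)$ and $\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. The letter $\sigma$ denotes positive exponents, which may decrease from line to line.

**(P1) The heat equation** [8, Chapter IV], [9]. The Dirichlet heat kernel satisfies
$$|\nabla_x^j\Gamma(x,y,t)|\le Ct^{-(N+j)/2}e^{-c|x-y|^2/t}\qquad(j\le2,\ 0<t\le1).$$
For $0<t\le1$, $1<q<\infty$ and $0<s<1/2$,
$$\|\nabla e^{t\Delta}z\|_q+t^{1/2}\|\Delta e^{t\Delta}z\|_q\le C\|z\|_{W_0^{1,q}},\qquad
\|\Delta e^{t\Delta}z\|_2\le Ct^{-1+s/2}\|z\|_{H^s}.$$
For all $t>0$, the norm $\|e^{t\Delta}z\|_{W^{1,\infty}}$ is at most $Ce^{-ct}t^{-1/2-N/(2r)}\|z\|_r$. If $z|_{\partial\Omega}=0$, it is also at most $Ce^{-ct}\|z\|_{W^{1,\infty}}$.

The operator $\mathcal Rh(t)=\Delta\int_0^te^{(t-s)\Delta}h(s)\,ds$ is bounded on $L^p(Q_1)$ for $1<p<\infty$. Its whole-space analogue is bounded on $L^p(\mathbb R^N\times(0,\infty))$. Weak solutions of (1) have $\rho_t,D^2\rho\in L^2(Q_T)$.

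**(P2) Chain rule** [1, 11]. Let $M\ge0$ be bounded, with $M_t\in L^2(0,T;H^{-1})$ and $\Phi(M)\in L^2(0,T;H_0^1)$. Then $M\in C([0,T];L^1)$. If $\psi(x,s)$ is a bounded Carathéodory function, monotone in $s$, and $\psi(\cdot,M)\in L^2(0,T;H^1_0)$, then
$$\frac d{dt}\int_\Omega\int_0^M\psi(x,s)\,ds\,dx=\langle M_t,\psi(\cdot,M)\rangle.$$
Also, applying $|z-z'|^{\alpha+1}\le C|\Phi(z)-\Phi(z')|$ to translates of $M$ gives a bound for
$$M\in L^2(0,T;H^s),\qquad 0<s<1/(\alpha+1).\tag{3}$$

**(P3) Hölder regularity** [12]; see also [5, Lemma 1]. Consider a weak solution bounded by $R$ in $\mathcal X$. Since $\gamma\ge\alpha/2$, its flux $\mathbf A=M^\alpha\nabla M-M^\gamma\nabla\rho$ satisfies the structure conditions
$$\mathbf A\cdot\nabla M\ge\tfrac12M^\alpha|\nabla M|^2-C,\qquad|\mathbf A|\le M^\alpha|\nabla M|+CM^{\alpha/2}.$$
Hence $M$ is bounded in $C^{\theta,\theta/2}(\overline\Omega\times[t,t+1])$ for $t\ge1$. By Schauder theory, $\rho$ is bounded in $C^{2+\theta,1+\theta/2}$ there. The exponent $\theta$ and the bounds depend only on $R$ and the system. If $M(0)\in C_c^1(\Omega)$ has $C^1$ norm at most $1$, such a bound for $M$ holds for all $t\ge0$.

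## 3. Existence and dissipativity

**Proposition 3.** *There is $R_0$ with the following property. Every initial value of norm at most $R$ admits a weak solution whose $\mathcal X$-norm is at most $C(R)$ for all $t$, and at most $R_0$ for $t\ge t_0(R)$. This solution satisfies*
$$\frac d{dt}\int_\Omega M\le-\int_\Omega f(M,\rho).\tag{4}$$

*Proof.* **Approximation.** Let $T_n(s)=\min\{s_+,n\}$ and $\tilde g=g-G_1\rho$. With the boundary conditions of (1), consider
$$
\begin{aligned}
M_t&=\nabla\cdot\big(((T_nM)^\alpha+\tfrac1n)\nabla M-(T_nM)^\gamma\nabla\rho\big)-f(T_nM,T_n\rho),\\
\rho_t&=\Delta\rho-G_1\rho-\tilde g(T_nM,T_n\rho).
\end{aligned}
$$
Approximate $M_0$ in $L^2$ by functions in $C_c^\infty(\Omega)$ with values in $[0,\|M_0\|_\infty]$.

Freezing the arguments of $T_n$ and applying Schauder's fixed point theorem in $L^2(Q_1)^2$ gives an energy solution, which we continue to all times. Testing with negative parts gives $M,\rho\ge0$. By (P1), $\nabla\rho$ is bounded, so $M$ is continuous by linear theory. We work up to the first time at which $\max M=n$. All constants below are independent of $n$.

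**Mass.** Test with $\min\{M/\eta,1\}$. After integration by parts, the taxis term is at most $\eta^\gamma\|\Delta\rho\|_1$. Letting $\eta\to0$ gives (4) with the truncated $f$. Thus
$$\|M(t)\|_1\le e^{-F_2t}\|M(0)\|_1+F_3|\Omega|/F_2.$$
In (5) and (6) below, the constants depend on the solution only through a bound for its mass.

**Higher norms.** Put $\nu=\alpha+1+1/N-\gamma$. By (2), we can choose $r>N$ with $1-1/r<\nu$. Fix a large $p\ge\max\{r,3\}$ and set
$$\bar p=p+\alpha+\tfrac2N,\quad y=\int M^p,\quad Y=y^{1/(p-1)},\quad J=\int M^{\bar p},\quad P=1+\|\rho\|_{W^{1,\infty}}.$$
Testing with $M^{p-1}$ and using Young's inequality gives
$$y'+c\|\nabla M^{(p+\alpha)/2}\|_2^2\le CP^2\int M^{\bar p-2\nu}+C\int M^{p-1}.$$
The Gagliardo–Nirenberg inequality gives $J\le C\|M\|_1^{2/N}\|\nabla M^{(p+\alpha)/2}\|_2^2$. Hölder's inequality gives $\int M^s\le CJ^{(s-1)/(\bar p-1)}$ for $1\le s\le\bar p$. Therefore
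$$y'+cy^{(\bar p-1)/(p-1)}\le CP^{(\bar p-1)/\nu}.$$
Since the damping is superlinear, ODE comparison yields
$$Y(t)\le Y(0)+C\sup_{[0,t]}P^{1/\nu},\qquad Y(t)\le C\sup_{[t-1,t]}P^{1/\nu}\quad(t\ge1).\tag{5}$$
By (P1) and $\|M\|_r\le CY^{1-1/r}$,
$$P(t)\le Ce^{-c(t-s)}P(s)+C+C\sup_{[s,t]}Y^{1-1/r}.\tag{6}$$
As $(1-1/r)/\nu<1$, these inequalities imply $P+Y\le C(R)$.

For $k\ge1$, testing with $w=(M-k)_+$ gives
$$\frac d{dt}\int w^2+\int|\nabla w|^2\le\int_{\{M>k\}}(P^2M^{2\gamma}+2F_3M).$$
For $p$ large, the last integrand is bounded in $L^{N+2}(\Omega)$. De Giorgi iteration [8, Chapter II, §6] then gives $M\le C(R)$. For $t\ge1$ it also bounds $\|M(t)\|_\infty$ in terms of $\sup_{[t-1,t]}(P+Y)$ alone. Hence the truncations are never active when $n$ is large.

**Absorption.** After a time $t_1(R)$, the mass is at most $1+F_3|\Omega|/F_2$. From then on, the constants in (6) and in the second part of (5) do not depend on $R$. For $P^*(s)=\sup_{t\ge s}P(t)$, these two estimates and Young's inequality give
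$$P^*(s+T_*)\le\tfrac12P^*(s)+C\qquad(s\ge t_1(R)),$$
with $T_*$ and $C$ independent of $R$. Iteration gives eventual bounds independent of $R$ for $P$, then for $Y$, and then for $\|M\|_\infty$.

**Limit.** Testing with $\Phi(M)+M/n$ bounds both summands in $L^2(0,T;H_0^1)$, and so bounds $M_t$ in $L^2(0,T;H^{-1})$. By (3) and the Aubin–Lions lemma, a subsequence of the approximate solutions converges in $L^2(Q_T)^2$ for every $T$. The limit is a weak solution and inherits the estimates. ∎

## 4. A Morrey estimate for $\nabla M^\gamma$

Consider any weak solution, bounded by $R$ in $\mathcal X$ on $[0,1]$. In this section and the next, constants may depend on $R$. Extend $M$ by zero outside $\Omega$. For $0<r\le1$ put
$$\omega(r)=r+\sup\ \operatorname*{ess\,osc}_{B_{2r}\times I}M,$$
where the supremum is over all balls of radius $2r$ and all intervals $I\subset[0,1]$ with $|I|\le r^2$. Thus $\omega\le C$.

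**Lemma 4.** *We have $M^\gamma\in L^1(0,1;W_0^{1,1})$. For every ball $B_r$ and every such interval $I$,*
$$\int_I\int_{B_r\cap\Omega}|\nabla M^\gamma|\le Cr^{N+1}\omega(r)^\sigma.\tag{7}$$
*Consequently, for $y\in\Omega$ and $s\in[0,1]$,*
$$\iint_{Q_1\cap\{r^2/4\le t-s\le r^2\}}|\nabla M^\gamma(x,t)|\,|\nabla_x\Gamma(x,y,t-s)|\,dx\,dt\le C\omega(r)^\sigma.\tag{8}$$

*Proof.* Write $U=\Phi(M)$.

**Step 1: energy up to the boundary.** Let $\zeta$ be a standard cutoff between $B_r$ and $B_{2r}$, and let $k=\operatorname{ess\,inf}_{B_{2r}\times I}M$. If $B_{2r}\not\subset\Omega$, then $k=0$. So $\zeta^2(U-\Phi(k))$ is always an admissible test function.

On $B_{2r}\times I$, both $U-\Phi(k)$ and $\int_k^M(\Phi(s)-\Phi(k))\,ds$ lie in $[0,C\omega(r)]$. By (P2) and Young's inequality,
$$\int_I\int_{B_r\cap\Omega}|\nabla U|^2\le C\big(r^N\omega(r)+r^N\omega(r)^2+r^{N+1}\big)\le Cr^N\omega(r).\tag{9}$$

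**Step 2: a singular interior estimate.** The lower bound in (2) allows us to choose $\varepsilon\in(0,1)$ with
$$1-\gamma<\varepsilon<2\gamma-\alpha.$$
Put $Z=M^{(\varepsilon-\alpha)/2-1}|\nabla U|\,\mathbf 1_{\{M>0\}}$. We claim that
$$\int_{I'}\int_{B_\ell}Z^2\le C\ell^N\qquad\text{if }B_{2\ell}\subset\Omega,\ I'\subset[0,1],\ |I'|\le\ell^2\le1.\tag{10}$$

Let $\zeta$ be a cutoff between $B_\ell$ and $B_{2\ell}$. Testing the second equation with $-\nabla\cdot(\zeta^2\nabla\rho)$ gives $\int_{I'}\int\zeta^2|\Delta\rho|^2\le C\ell^N$, because $\nabla\rho$ and $g$ are bounded.

For $\eta>0$ set $\psi(s)=\max\{s,\eta\}^{\varepsilon-1}$ and
$$\Psi(s)=\int_0^s\psi(z)\,dz,\qquad\Theta(s)=\int_0^sz^\alpha\psi(z)\,dz,\qquad\Xi(s)=\int_0^sz^\gamma\psi'(z)\,dz.$$
Since $\varepsilon>0$ and $\gamma+\varepsilon>1$, these three functions are bounded on $[0,R]$ uniformly in $\eta$. So are $s^\gamma\psi(s)$ and $s\psi(s)$.

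The function $\psi(M)$ is a Lipschitz function of $U$, so we may test the first equation with $\zeta^2\psi(M)$. This gives
$$
\begin{aligned}
(1-\varepsilon)\iint_{\{M>\eta\}}\zeta^2Z^2={}&\Big[\int\zeta^2\Psi(M)\Big]_{\partial I'}-\iint\Theta(M)\Delta(\zeta^2)+\iint\Xi(M)\nabla\cdot(\zeta^2\nabla\rho)\\
&-\iint M^\gamma\psi(M)\nabla\rho\cdot\nabla(\zeta^2)+\iint\zeta^2\psi(M)f.
\end{aligned}
$$
As $|f|\le CM$, every term on the right is at most $C\ell^N$. Letting $\eta\to0$ proves (10).

**Step 3: interpolation on boundary layers.** Choose $\vartheta\in(0,1)$ with
$$(1-\vartheta)\frac{\alpha+\varepsilon}2+\vartheta(\alpha+1)\le\gamma.$$
Then $V=\gamma M^{\gamma-\alpha-1}\nabla U\,\mathbf 1_{\{M>0\}}$ satisfies $|V|\le CZ^{1-\vartheta}|\nabla U|^\vartheta$.

Split $B_r\cap\Omega$ into the set $L_0$ where $\operatorname{dist}(x,\partial\Omega)>r$, and the sets $L_j$, $j\ge1$, where this distance lies in $(2^{-j}r,2^{1-j}r]$. Since $\partial\Omega$ is smooth, $L_j\times I$ is covered by $C2^{j(N+1)}$ cylinders as in (10), with $\ell=2^{-j-1}r$. Hence
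$$|L_j\times I|\le C2^{-j}r^{N+2},\qquad\iint_{L_j\times I}Z^2\le C2^jr^N.$$
Hölder's inequality and (9) give
$$\iint_{L_j\times I}|V|\le C(2^{-j}r^{N+2})^{\frac12}(2^jr^N)^{\frac{1-\vartheta}2}(r^N\omega(r))^{\frac\vartheta2}=C2^{-j\vartheta/2}r^{N+1}\omega(r)^{\vartheta/2}.$$
Summing over $j$ proves the bound (7) for $V$. The functions $(M^\gamma-\eta)_+$ belong to $L^2(0,1;H^1_0)$ and have gradient $V\mathbf 1_{\{M^\gamma>\eta\}}$. Letting $\eta\to0$ shows that $M^\gamma\in L^1(0,1;W^{1,1}_0)$ and $\nabla M^\gamma=V$.

In (8), the kernel is at most $Cr^{-N-1}e^{-c|x-y|^2/r^2}$. So (8) follows by summing (7) over a lattice of balls of radius $r$. ∎

## 5. The $L^1$ inequality and uniqueness

For two weak solutions $u_i=(M_i,\rho_i)$ write
$$W=M_1-M_2,\qquad v=\rho_1-\rho_2,\qquad b=M_2^\gamma,\qquad h=g(u_2)-g(u_1).$$
Then $v_t=\Delta v+h$, $v|_{\partial\Omega}=0$ and $|h|\le C(|W|+|v|)$.

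**Lemma 5.** *In the sense of distributions on $(0,1)$,*
$$\frac d{dt}\|W\|_1\le-\int\operatorname{sgn}(W)\big(f(M_1,\rho_1)-f(M_2,\rho_1)\big)+C\|v\|_1+\|\nabla\cdot(b\nabla v)\|_1.\tag{11}$$

*Proof.* By Lemma 4, $\partial_tM_i=\Delta\Phi(M_i)+K_i$, where
$$K_i=-\nabla\cdot(M_i^\gamma\nabla\rho_i)-f(u_i)\in L^1(Q_1).$$
We double the time variable as in [11]. Let $s_\eta$ be odd, nondecreasing, Lipschitz approximations of the sign function. Test the equations for $M_1(t)$ and $M_2(s)$ with $\pm s_\eta(\Phi(M_1(t))-\Phi(M_2(s)))$, using (P2), and add. The diffusion terms combine into a term of favourable sign. Letting $\eta\to0$ gives
$$(\partial_t+\partial_s)\|M_1(t)-M_2(s)\|_1\le[M_1(t)-M_2(s),\,K_1(t)-K_2(s)],$$
where $[w,K]=\int_{\{w\ne0\}}K\operatorname{sgn}w+\int_{\{w=0\}}|K|$. This bracket is upper semicontinuous in $w\in L^1$ and $1$-Lipschitz in $K\in L^1$. Concentrating the test function on $s=t$ therefore gives $\frac d{dt}\|W\|_1\le[W,K_1-K_2]$.

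With $\Lambda=M_1^\gamma-M_2^\gamma$, we have
$$K_1-K_2=-\nabla\cdot(\Lambda\nabla\rho_1)-\nabla\cdot(b\nabla v)-f(u_1)+f(u_2).$$
For almost every $t$, $\Lambda\in W_0^{1,1}\cap L^\infty$. Hence the first term vanishes almost everywhere on $\{W=0\}$, and
$$\int\operatorname{sgn}(W)\nabla\cdot(\Lambda\nabla\rho_1)=\int\nabla\cdot(|\Lambda|\nabla\rho_1)=0.$$
The Lipschitz continuity of $f$ in $\rho$ now gives (11). ∎

**Proposition 6.** *Weak solutions are unique.*

*Proof.* We use a logarithmic estimate in the spirit of Yudovich's uniqueness argument for the Euler equations. Suppose $u_1(0)=u_2(0)$, and put $Y(t)=\int_0^t(\|W\|_1+\|v\|_1)$ for $t\le1$. The function $h$ is bounded. By (3), it belongs to $L^2(0,1;H^s)$ for some $s\in(0,1/2)$.

Fix $\tau\in(0,1/2)$. Split $v(t)=\int_0^te^{\ell\Delta}h(t-\ell)\,d\ell$ into the part $v'$ with $\ell<\tau$ and the part $v''$ with $\ell\ge\tau$. By (P1),
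$$\|\nabla v'\|_{L^\infty(Q_1)}\le C\tau^{1/2},\qquad\|\Delta v'\|_{L^2(Q_1)}\le C\tau^{s/2}.$$
For $v''$ we use $\|\Delta e^{\ell\Delta}\|_{L^1\to L^1}\le C/\ell$, and we use (8) on $O(\log(1/\tau))$ dyadic scales. This gives
$$\iint_{Q_t}\big(b|\Delta v''|+|\nabla b||\nabla v''|\big)\le C\log(1/\tau)\,Y(t).$$
Together with (11) and $\|v(t)\|_1\le CY(t)$, we obtain
$$Y'\le C\log(1/\tau)\,Y+C\tau^{s/2}.$$
Thus $Y(t)\le C\tau^{s/2-Ct}$. Letting $\tau\to0$ shows that $Y=0$ for $t\le s/(4C)$. Repeating the argument gives $Y=0$ on $[0,1]$, and then $u_1=u_2$ for all times. ∎

## 6. Differences of solutions on an absorbing set

Propositions 3 and 6 define a semigroup $S(t)$ on $\mathcal X$. Let $\mathcal B$ be the set of initial values whose solutions satisfy
$$\|M\|_{C^{\theta,\theta/2}(\overline\Omega\times[t,t+1])}+\|\rho\|_{C^{2+\theta,1+\theta/2}(\overline\Omega\times[t,t+1])}\le R_1\qquad\text{for all }t\ge0.$$
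By Proposition 3 and (P3), we can fix $\theta$ and $R_1$ so that $\mathcal B$ absorbs all bounded sets. The set $\mathcal B$ is positively invariant. It is compact in $\mathcal X$ by the Arzelà–Ascoli theorem, since by (9) a limit of such solutions is again a weak solution. For solutions in $\mathcal B$ we have $\omega(r)\le Cr^\theta$.

Fix $q\in(1,\frac{N+2}{N+1})$ and put $\kappa=\frac12+\frac N2(1-\frac1q)$, so that $\kappa q<1$. Equip $\mathcal B$ with the metric
$$d(u_1,u_2)=\|M_1-M_2\|_1+\|\nabla(\rho_1-\rho_2)\|_q.$$
We will use the interpolation inequality
$$\|z\|_\infty\le C\|z\|_{C^\theta}^{N/(N+\theta)}\|z\|_1^{\theta/(N+\theta)}.\tag{12}$$
It shows that $d$ and the metric of $\mathcal X$ are Hölder equivalent on $\mathcal B$.

For two solutions in $\mathcal B$ and $t\le1$, set
$$D(t)=d(u_1(t),u_2(t)),\qquad E(t)=D(0)+\int_0^tD,\qquad[v]_t=\sup_{s\le t}\|v(s)\|_1+\|v\|_{L^q(Q_t)}.$$
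Constants in this section do not depend on the two solutions or on $t$. By (P1) and Young's convolution inequality,
$$\|\nabla v(t)\|_q\le CD(0)+C\int_0^t(t-s)^{-\kappa}D(s)\,ds,\qquad[v]_t\le CE(t).\tag{13}$$

Define
$$a=\int_0^1(sM_1+(1-s)M_2)^\alpha\,ds,\qquad A_\lambda^t=Q_t\cap\{a\ge\lambda\}.$$
The function $a$ is uniformly Hölder continuous, vanishes on $\partial\Omega$, and is comparable to $\max\{M_1,M_2\}^\alpha$. The difference $W$ satisfies
$$W_t=\Delta(aW)-\nabla\cdot G-H,$$
where $G=(M_1^\gamma-M_2^\gamma)\nabla\rho_1+b\nabla v$ and $H=f(u_1)-f(u_2)$. Note that
$$|G|\le C(a^{-1/\alpha}|W|+|\nabla v|)\ \text{ on }\{a>0\},\qquad|H|\le C(|W|+|v|).\tag{14}$$

Finally, let $\|W\|_*$ be the norm of $W$ in the dual of $C^1(\overline{Q_1})$. Bounded subsets of $L^1(Q_1)$ are totally bounded in this norm, because $C^1(\overline{Q_1})$ embeds compactly in $C(\overline{Q_1})$.

**Lemma 7.** *There is $K>0$ such that, for all $\lambda\in(0,1]$ and $\varepsilon>0$,*
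$$\|W\|_{L^q(A^t_\lambda)}\le C\lambda^{-K}E(t),\tag{15}$$
$$\|W\|_{L^q(A^1_\lambda)}\le\varepsilon E(1)+C_{\lambda,\varepsilon}\|W\|_*.\tag{16}$$

*Proof.* **Freezing the coefficient.** For a constant $a_0>0$, let $\mathcal R_{a_0}=a_0\Delta(\partial_t-a_0\Delta)^{-1}$ on $\mathbb R^N\times(0,t)$, with zero initial data. By (P1) and scaling, its $L^q$ norm is at most some $C_q\ge1$ independent of $a_0$ and $t$.

Take $(x_0,t_0)\in\overline{Q_1}$ with $a_0:=a(x_0,t_0)\ge\lambda$. By Hölder continuity there is a radius $r=c\lambda^{K_0}$, with fixed $c,K_0>0$, such that
$$|a/a_0-1|\le\frac1{4C_q}\quad\text{on }\mathcal C\cap\overline{Q_1},\qquad\mathcal C=B_{2r}(x_0)\times(t_0-4r^2,t_0+4r^2).\tag{17}$$
In particular, $B_{2r}(x_0)\subset\Omega$. Let $\zeta\in C_c^\infty(\mathcal C)$ be a standard cutoff, equal to $1$ on $B_r(x_0)\times(t_0-r^2,t_0+r^2)$. Then $w=\zeta W$ solves, on $\mathbb R^N\times(0,1)$,
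$$w_t-a_0\Delta w=\Delta((a-a_0)w)+\nabla\cdot G'+H',$$
where
$$G'=-2aW\nabla\zeta-\zeta G,\qquad H'=W\zeta_t+aW\Delta\zeta+G\cdot\nabla\zeta-\zeta H.$$
Let $k$ be the fundamental solution of $\partial_t-a_0\Delta$. Duhamel's formula gives
$$w=\mathcal R_{a_0}\big((a/a_0-1)w\big)+z,\qquad z=k*\big(w(0)\otimes\delta_{t=0}+H'\big)+\sum_i\partial_ik*G_i'.\tag{18}$$

Since $\kappa q<1$, the norms of $k$ and $\nabla k$ in $L^q(\mathbb R^N\times(0,1))$ are at most $C/\lambda$. By (14),
$$\|w(0)\|_1+\|G'\|_{L^1(Q_t)}+\|H'\|_{L^1(Q_t)}\le Cr^{-2}\lambda^{-1/\alpha}E(t).$$
The function $w$ is bounded and compactly supported, so it lies in $L^q$. By (17), the first term in (18) can be absorbed. Hence
$$\|w\|_{L^q(Q_t)}\le Cr^{-2}\lambda^{-1-1/\alpha}E(t).$$
The set $\{a\ge\lambda\}$ is covered by $Cr^{-N-2}$ of the smaller cylinders. This proves (15).

**Compactness.** Suppose (16) fails for some $\lambda$ and $\varepsilon$. Then there are pairs of solutions for which $\widetilde W_n=W_n/E_n(1)$ satisfies
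$$\|\widetilde W_n\|_{L^q(\{a_n\ge\lambda\})}>\varepsilon+n\|\widetilde W_n\|_*.$$
By (15), $\widetilde W_n\to0$ in distributions. Along a subsequence, $a_n$ converges uniformly to a function $a$ with the same Hölder bound. For large $n$ we have $\{a_n\ge\lambda\}\subset\{a\ge\lambda/2\}$.

Cover the latter set by finitely many of the smaller cylinders constructed above, for the function $a$ and the level $\lambda/2$. Fix one of them. For large $n$, $|a_n/a_0-1|\le1/(2C_q)$ on $\mathcal C\cap\overline{Q_1}$. The functions $w_n=\zeta\widetilde W_n$ satisfy (18) and are bounded in $L^q$.

The corresponding $z_n$ are convolutions of fixed $L^q$ kernels with uniformly bounded measures supported in a fixed compact set. Since translation is continuous in $L^q$, they are precompact in $L^q(\mathbb R^N\times(0,1))$. Subtracting the equations (18) gives, in that space,
$$\|w_n-w_m\|\le2\|z_n-z_m\|+C_\lambda\|a_n-a_m\|_{L^\infty(Q_1)}.$$
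So a subsequence of $w_n$ converges in $L^q$, necessarily to zero. Doing this for each of the finitely many cylinders gives a contradiction. ∎

The next lemma is the main estimate.

**Lemma 8.** *For $\tau,\lambda\in(0,1)$ and $t\le1$,*
$$\|\nabla\cdot(b\nabla v)\|_{L^1(Q_t)}\le C(\tau^\sigma+\lambda^\sigma)E(t)+C\|W\|_{L^q(A^t_\lambda)}+C_\tau[v]_t.\tag{19}$$

*Proof.* **Step 1: weighted integrability.** Interpolate (15) with $\|W\|_{L^1(Q_t)}\le E(t)$. For a fixed $p\in(1,q)$ close enough to $1$, we obtain
$$\|W\|_{L^p(A^t_{\lambda'})}\le C(\lambda')^{-\gamma/(2\alpha)}E(t)\qquad\text{for all }\lambda'\in(0,1].$$
Now $b\le Ca^{\gamma/\alpha}$. Summing over the sets $\{2^{-j-1}\lambda\le a<2^{-j}\lambda\}$, $j\ge0$, gives
$$\|bW\|_{L^p(Q_t\setminus A^t_\lambda)}\le C\lambda^{\gamma/(2\alpha)}E(t).$$
Therefore
$$\|bh\|_{L^p(Q_t)}\le C\lambda^\sigma E(t)+C\|W\|_{L^q(A^t_\lambda)}+C[v]_t.\tag{20}$$

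**Step 2: the recent past.** Write $v=v'+v''$, where
$$v'(s)=\int_0^{\min\{s,\tau\}}e^{\ell\Delta}h(s-\ell)\,d\ell,\qquad v''(s)=e^{\min\{s,\tau\}\Delta}v((s-\tau)_+).$$
Sum (8) over $r=2^{-j}\sqrt\tau$ and use $\omega(r)\le Cr^\theta$. By Fubini's theorem,
$$\iint_{Q_t}|\nabla b||\nabla v'|\le C\tau^\sigma\|h\|_{L^1(Q_t)}\le C\tau^\sigma E(t).$$

Next, $\Delta v'=\mathcal R^\tau h$, where
$$\mathcal R^\tau h(s)=\mathcal Rh(s)-\mathbf 1_{\{s>\tau\}}e^{\tau\Delta}\mathcal Rh(s-\tau).$$
These operators are uniformly bounded on $L^p(Q_t)$ and tend strongly to zero as $\tau\to0$. We have the commutator formula
$$\big(b\mathcal R^\tau h-\mathcal R^\tau(bh)\big)(x,s)=\int_0^{\min\{s,\tau\}}\!\!\int_\Omega\Delta_x\Gamma(x,y,\ell)\big(b(x,s)-b(y,s-\ell)\big)h(y,s-\ell)\,dy\,d\ell.$$
Indeed, the corresponding formula for $\mathcal R^\tau-\mathcal R^{\tau'}$ involves only absolutely convergent integrals, and we may let $\tau'\to0$.

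Since $b$ is uniformly Hölder continuous, (P1) bounds the $L^1(Q_t)$ norm of the commutator by
$$C\|h\|_{L^1(Q_t)}\int_0^\tau\ell^{-1+\sigma}\,d\ell.$$
Consequently
$$\|b\Delta v'\|_{L^1(Q_t)}\le C\|bh\|_{L^p(Q_t)}+C\tau^\sigma E(t),$$
and (20) applies.

**Step 3: the remaining part.** For $s>\tau$, (P1) gives $\|v''(s)\|_{C^2}\le C_\tau[v]_t$. Since $\|\nabla b\|_{L^1(Q_1)}\le C$, these times contribute at most $C_\tau[v]_t$ to the left side of (19).

For $s\le\tau$ we have $v''(s)=e^{s\Delta}v(0)$. By (8) and (P1), these times contribute at most
$$C\tau^\sigma\|v(0)\|_1+C\tau^{1/2}\|\nabla v(0)\|_q\le C\tau^\sigma E(t).$$
Adding the estimates proves (19). ∎

**Proposition 9.** *For solutions in $\mathcal B$,*
$$\sup_{0\le t\le1}D(t)\le CD(0).\tag{21}$$
*If (D) holds, then for all $c'\in(0,\mu_{R_1})$ and $\varepsilon>0$,*
$$D(1)\le(e^{-c'}+\varepsilon)D(0)+C_{c',\varepsilon}\big(\|W\|_*+[v]_1\big).\tag{22}$$

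*Proof.* Take $\tau=\lambda=1/2$ in (19). By (11), (13) and (15), $\|W(t)\|_1\le CE(t)$. With (13), this gives
$$D(t)\le CD(0)+C\int_0^t(t-s)^{-\kappa}D(s)\,ds.$$
The singular Gronwall lemma yields (21).

Now choose $\delta>0$ so that the difference quotients in (D), with $R=R_1$, are at least $c'$. For all small $\lambda$, $a<\lambda$ implies $M_1,M_2\le\delta$. So (11) gives
$$\frac d{dt}\|W\|_1+c'\|W\|_1\le C\int_{\{a\ge\lambda\}}|W|+C\|v\|_1+\|\nabla\cdot(b\nabla v)\|_1.$$
Duhamel's formula from time $1-\tau$, together with (21), gives
$$\|\nabla v(1)\|_q\le C\tau^{1-\kappa}D(0)+C_\tau[v]_1.$$
Using (19) and (21), we conclude that
$$D(1)\le\big(e^{-c'}+C\tau^\sigma+C\lambda^\sigma\big)D(0)+C\|W\|_{L^q(A^1_\lambda)}+C_\tau[v]_1.$$
Fix $\tau$ and $\lambda$ small, and then apply (16). ∎

## 7. Proof of Theorem 1

By (21) and (12), each $S(t)$ is continuous on the compact absorbing set $\mathcal B$. Hence $\bigcap_{t\ge0}S(t)\mathcal B$ is the global attractor. Together with Propositions 3 and 6, this proves (a).

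For (b), inequality (22) is a quasi-stability estimate, and we follow the usual covering construction [2, 3]. Fix $0<c<c'<\mu_{R_1}$, and choose $\varepsilon>0$ with $e^{-c'}+2\varepsilon\le e^{-c}$.

**One step.** Let $\mathcal K$ be the set of all $(W,v)/r$ on $Q_1$, where $r>0$ and $(W,v)$ is the difference of two solutions in $\mathcal B$ with $D(0)\le r$. By (21), the first components are bounded in $L^1(Q_1)$, and the second are bounded in $L^\infty(0,1;W_0^{1,q})$. Since $L^1\subset W^{-1,q}$, the time derivatives of the second components are bounded in $L^\infty(0,1;W^{-1,q})$. By the Aubin–Lions–Simon lemma, these components are precompact in $C([0,1];L^q)$.

Thus $\mathcal K$ is totally bounded for the norm $\|W\|_*+[v]_1$. Cover it by $n_0$ sets of diameter at most $\varepsilon/C_{c',\varepsilon}$.

Let $U\subset\mathcal B$ have $d$-diameter at most $r$, and fix $\bar u\in U$. Partition $U$ according to which of the $n_0$ sets contains $(S(\cdot)u-S(\cdot)\bar u)/r$. By (22), the image of each part under $S(1)$ has diameter at most $e^{-c}r$.

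**The attractor.** By induction, $S(n)\mathcal B$ is a union of at most $n_0^n$ nonempty sets of diameter at most $Ce^{-cn}$. Let $V_n$ consist of one point from each, and put
$$\mathcal M=\overline{\bigcup_{n\ge0}\bigcup_{t\ge0}S(t)V_n}\subset\mathcal B.$$
This set is compact and positively invariant. Since $S(t)\mathcal B\subset S(\lfloor t\rfloor)\mathcal B$,
$$\operatorname{dist}_d(S(t)\mathcal B,\mathcal M)\le Ce^{-ct}.\tag{23}$$

**Dimension.** Fix $n\ge1$. The sets $S(t)V_j$ with $j\ge n$ or $t\ge n$ lie in $S(n)\mathcal B$. The others lie on at most $n\,n_0^n$ trajectories over $[0,n]$, and these are uniformly Hölder continuous in time with exponent $\theta/2$. So $\mathcal M$ is covered by $Cn^2n_0^ne^{2cn/\theta}$ sets of diameter at most $Ce^{-cn}$. Its fractal dimension for $d$ is therefore at most $(\log n_0)/c+2/\theta$.

By (12), finite dimension and exponential attraction carry over to the metric of $\mathcal X$. Every bounded set stays bounded and enters $\mathcal B$ in finite time. Hence $\mathcal M$ is an exponential attractor. ∎

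## 8. Proof of Theorem 2

Since $\beta>1$, we have $\mu_R=\mu$ for every $R$. The existence assertions therefore follow from Theorem 1 and (23). It remains to prove the negative assertions.

Let $B$ be the set of initial values $(M_0,1)$ with $0\le M_0\in C_c^1(\Omega)$ and $\|M_0\|_{C^1}\le1$. Projection onto the $M$-component is Lipschitz from $\mathcal X$ to $L^1$, so it does not increase fractal dimension. It is thus enough to prove the following.

**Claim.** *Let $\mathcal N\subset L^1(\Omega)$ be compact, and put $\mathfrak d(T)=\sup_B\operatorname{dist}_{L^1}(M(T),\mathcal N)$. Then $\mathcal N$ has infinite fractal dimension in each of these cases:*

1. *$\mu\ge0$ and $\mathfrak d(T)\le Ce^{-cT}$ for some $c>\mu$;*
2. *$\mu<0$ and $\mathfrak d(T)\to0$ as $T\to\infty$.*

**Small solutions.** Write $m(t)=\|M(t)\|_1$. By Proposition 3 and (P3), solutions starting in $B$ have $\|M(t)\|_{C^{\theta_0}}+\|\rho(t)\|_{W^{1,\infty}}\le C$ for all $t\ge0$ and some $\theta_0>0$. Also $|f-\mu M|\le CM^\beta$. Since $\alpha+1$, $\gamma$ and $\beta$ all exceed $1$, inequality (12) gives an exponent $\sigma>0$, fixed from now on, such that
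$$\int\big(M^{\alpha+1}+M^\gamma+M^\beta\big)\le Cm^{1+\sigma}.\tag{24}$$

Fix $k\in\mathbb N$. Choose nonnegative $\varphi_1,\dots,\varphi_k\in C_c^\infty(\Omega)$ with disjoint supports and $\|\varphi_j\|_2=1$. For $\xi\in[0,1]^k$ and small $A>0$, take $M_0=A\sum_j\xi_j\varphi_j$, so that $(M_0,1)\in B$. Put
$$\epsilon=A^\sigma\int_0^Te^{-\sigma\mu t}\,dt.$$
By (4) and (24), the function $\tilde m=e^{\mu t}m$ satisfies $\tilde m'\le Ce^{-\sigma\mu t}\tilde m^{1+\sigma}$. If $\epsilon$ is small in terms of $k$, a continuity argument gives $\tilde m\le C_kA$ on $[0,T]$.

Test the equation with $e^{\mu t}\varphi_j$, moving all spatial derivatives of $M$ onto $\varphi_j$. By (24),
$$\Big|e^{\mu T}\int M(T)\varphi_j-A\xi_j\Big|\le C_k\int_0^Te^{\mu t}m^{1+\sigma}\,dt\le C_k'A\epsilon.$$
Suppose $4C_k'\epsilon\le\delta\le1$, and let $\xi$ range over $(\delta\mathbb Z)^k\cap[0,1]^k$. We obtain at least $\delta^{-k}$ solutions whose values $M(T)$ have pairwise $L^1$ distances at least
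$$c_k\,\delta Ae^{-\mu T}.\tag{25}$$

**Case 1.** Fix $\eta>0$ with $\mu+\eta(1+\sigma/2)<c$. Take $A=e^{-\eta T}$ and $\delta=A^{\sigma/2}$. Then $\epsilon\le TA^\sigma=o(\delta)$ as $T\to\infty$, and the ratio of (25) to $e^{-cT}$ tends to infinity. For all large $T$, the set $\mathcal N$ therefore contains at least $e^{k\eta\sigma T/2}$ points that are $e^{-cT}$-separated. Its dimension is at least $k\eta\sigma/(2c)$.

**Case 2.** Fix a small $H>0$. Take $A=He^{\mu T}$ and $\delta=H^{\sigma/2}$. Then $\epsilon\le H^\sigma/(\sigma|\mu|)$ for every $T$, and (25) equals $c_kH^{1+\sigma/2}$. Taking $T$ large shows that $\mathcal N$ contains at least $H^{-k\sigma/2}$ points that are $\frac12c_kH^{1+\sigma/2}$-separated. Letting $H\to0$, its dimension is at least $k\sigma/(2+\sigma)$.

In both cases $k$ is arbitrary, while $\sigma$ and $\eta$ do not depend on $k$. This proves the claim and Theorem 2. ∎

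## 9. Remarks on the range of exponents

I do not claim that (2) is optimal. Its upper bound is used only in Proposition 3, so it can be replaced by any hypothesis that yields that proposition.

The value $\alpha/2$ is a real threshold for Lemma 4. Take $g=0$, $\rho\equiv1$ and $f=\mu M$ with $\mu>0$. Let $M^*$ be a time-changed Barenblatt solution of $M_t=\Delta\Phi(M)-\mu M$, supported in the unit ball for $t\le1$. For disjoint balls $B_{r_j}(x_j)\subset\Omega$, the function
$$M(x,t)=\sum_jr_j^{2/\alpha}M^*\big((x-x_j)/r_j,\,t\big)$$
is a weak solution on $[0,1]$, and $\iint|\nabla M^\gamma|$ is proportional to $\sum_jr_j^{N-1+2\gamma/\alpha}$. If $\gamma<\alpha/2$, the balls can be chosen so that this sum diverges. That range would need a different argument.
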